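# A Grohe-type dichotomy for all quantified conjunctive queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify model checking for every recursively enumerable class of quantified conjunctive queries of bounded arity. Unless FPT = W[1], the problem is in polynomial time if and only if it is fixed-parameter tractable, if and only if the queries are equivalent to sentences with a bounded number of variables. We also determine the exact number of variables needed to express any such query, even in infinitary counting logic. The main step shows that self-joins never make an irredundant query easier.

## 1. Introduction

A *quantified conjunctive query* (QCQ) is a sentence built from relational atoms using $\wedge,\exists,\forall$. For a class $\Phi$ of sentences, $\mathrm{MC}(\Phi)$ asks whether a given sentence, promised to lie in $\Phi$, holds in a given finite structure. The parameter is the sentence. For which classes of QCQs is this problem tractable?

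### Previous results

For conjunctive queries of bounded arity, Grohe [16], building on [15, 17], showed that the tractable classes are those whose cores have bounded tree-width. Chen [7] extended the classification to existential positive queries. With universal quantifiers, two kinds of classification are known.

- Chen and Dalmau [11] classified the classes of QCQs specified by quantifier prefixes and graphs. Chen [9] extended this to "graph-like" first-order classes. Such classes are closed under changing the relation symbol of an atom, so these theorems do not capture the effect of repeated symbols (*self-joins*).
- Chen and Marx [13] handled self-joins for *block-sorted* QCQs. These are many-sorted queries in which variables of the same sort lie in the same quantifier block.

To my knowledge, the classification of arbitrary classes of QCQs has remained open. The following sentences show the difficulty:
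$$\forall x_0\cdots\forall x_n\,\exists y_1\cdots\exists y_n\ \Big(R(x_0,x_1,y_1)\wedge\bigwedge_{i=2}^nR(y_{i-1},x_i,y_i)\Big).$$
With distinct relation symbols they would be intractable. As written, each is equivalent to $\forall x\forall x'\exists y\,R(x,x',y)$, because a witness can be fed back as the value of a universal variable. Block-sortedness excludes such feedback.

Entailment between QCQs is decidable [12]. Bova and Mogavero [5] showed that it is NP-complete and agrees with finite entailment.

The least number of variables needed to express a query is known for existential positive queries [4] and is uncomputable for positive first-order logic [3]. Chen and Mengel [14] minimise it relative to a set of rewriting rules. The preprint [21] treats width minimisation for self-join-free QCQs. I have not seen its full text and use nothing from it, and I claim no novelty for the self-join-free case of Theorem 3.

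### New results

A QCQ is *irredundant* if deleting any atom gives an inequivalent sentence. A *core* of $\varphi$ is an irredundant sentence equivalent to $\varphi$ and obtained from it by deleting atoms. Cores are computable, since entailment is decidable.

Let $\varphi^*$ be obtained from $\varphi$ by giving each atom $\alpha$ its own relation symbol $R_\alpha$. Section 2 defines a computable width $w(\varphi)$.

**Theorem 1 (dichotomy).** Let $\Phi$ be a recursively enumerable class of QCQs of bounded arity. If the cores of its members have bounded width, then $\mathrm{MC}(\Phi)$ is in polynomial time. Otherwise it is W[1]-hard or co-W[2]-hard under fpt many-one reductions.

**Theorem 2 (removing self-joins).** Let $\varphi$ be an irredundant QCQ of any arity. From $\varphi$ and a finite structure $I$ one can construct a structure $B(I)$ such that
$$I\models\varphi^*\iff B(I)\models\varphi .$$
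The construction takes time $f(\varphi)\cdot\|I\|$ for a computable function $f$.

**Theorem 3 (number of variables).** Let $\psi$ be a core of a QCQ $\varphi$, and let $k\ge1$. The following are equivalent.

1. $w(\psi)\le k$.
2. $\varphi$ is equivalent to a QCQ with $k$ variables.
3. On finite structures, $\varphi$ is equivalent to a sentence of the $k$-variable infinitary counting logic $C^k_{\infty\omega}$.

Thus all cores of $\varphi$ have the same width, and the least number of variables of a first-order sentence equivalent to $\varphi$ is computable.

### Method

The starting point is the idea behind Adler and Weyer's stratified tree-width [1]. One pushes quantifiers inward, organises the variables into a tree of connected components, and turns the interface of each component into a clique. As in [11], we also distribute $\forall$ over $\wedge$.

Adler and Weyer use this tree for algorithms. We use the connectivity of its components to prove rigidity: in a suitable finite model, every winning play of an irredundant query against generic universal moves is a symmetry of the tree (Section 5). We then neutralise these symmetries from the root downward (Section 6).

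## 2. Tree form and width

Structures are nonempty and arities are positive. QCQs have at least one atom and no equality; see Section 9 for equality. Equivalence is over all structures unless stated otherwise. Input sentences are first put in prenex form with distinct variables, and vacuous quantifiers are dropped.

Two variables are adjacent in the *Gaifman graph* if they share an atom. We use the usual evaluation game between Universal and Existential.

A *tree sentence* is given by a rooted tree with at least two nodes. Each node $p$ has lists of variables $X_p,Y_p$ and the formula
$$\varphi_p=\forall X_p\,\exists Y_p\ \beta_p .$$
Here $\beta_p$ is an atom if $p$ is a leaf, and otherwise it is the conjunction of the $\varphi_q$ over the children $q$ of $p$. The sentence is $\varphi_r$, where $r$ is the root. Every variable is bound once and occurs in an atom. We identify leaves with their atoms.

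A node is *internal* if it is neither the root nor a leaf. Let $E_p$ be the set of existential variables bound in $\varphi_p$. We require:

- **(T1)** $X_r$ is empty, and $Y_p$ is empty at leaves. At internal nodes both lists are nonempty.
- **(T2)** For internal $p$, the set $E_p$ is connected in the Gaifman graph, and every atom of $\varphi_p$ contains a variable of $E_p$.

**Lemma 4.** From a prenex QCQ $\varphi$ one can compute a tree sentence $\varphi^t$ with the same atoms, except that universal variables are replaced by copies. It has the following properties.

(a) $\varphi^t\equiv\varphi$ and $(\varphi^t)^*\equiv\varphi^*$. If $\varphi$ is irredundant, so is $\varphi^t$.

(b) No root–leaf path binds two copies of one variable. For each subformula $\forall x\,\chi$, all its free variables precede $x$ in the prefix of $\varphi$, when copies are identified with their originals.

*Proof.* Start with one leaf per atom. Process the quantifiers from the innermost outward, maintaining a conjunction of trees.

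For $\forall x$, take each conjunct in which $x$ is free. Rename $x$ there to a new copy, and prepend the copy to the $X$-list of its top node.

For $\exists y$, put all conjuncts in which $y$ is free below a new node with $X=\emptyset$ and $Y=\{y\}$. Then *dissolve* each non-leaf child with an empty $X$-list: the new node takes over its $Y$-list and its children.

The new node satisfies (T2). Indeed, each collected leaf contains $y$. In each collected non-leaf $q$, some atom contains $y$, and that atom also meets the connected set $E_q$.

Finally, put all conjuncts below a root and dissolve children in the same way. Properties (T1), (T2) and (b) follow from the construction.

Each step is a logical equivalence that ignores relation symbols. This gives both equivalences in (a). Deleting an atom $\alpha$ amounts to interpreting $R_\alpha$ as the full relation, so irredundancy is preserved. ∎

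For a tree sentence we use the following notation.

- $V(p)$ is the set of variables bound on the path from $r$ to $p$, including $p$.
- $U(p)$ is the set of universal variables in $V(p)$.
- $D(y)=U(p)$ for $y\in Y_p$.
- $\partial_p=X_p\cup\mathrm{free}(\varphi_p)$, the set of free variables of $\exists Y_p\beta_p$.

The sentence holds in a structure $A$ exactly when there are Skolem functions $A^{D(y)}\to A$ that satisfy all atoms under all assignments to the universal variables.

Let $H_p$ be the graph on $\partial_p\cup Y_p$ formed by a clique on $\partial_p$ and a clique on $\mathrm{free}(\varphi_q)$ for each child $q$. The **width** of the tree sentence is
$$w=1+\max_p\mathrm{tw}(H_p).$$
For prenex $\varphi$, put $w(\varphi)=w(\varphi^t)$.

**Lemma 5.** Let $p$ be internal.

(a) Any two atoms of $\varphi_p$ are joined by a chain of atoms of $\varphi_p$ in which consecutive atoms share a variable of $E_p$.

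(b) For every child $q$ of $p$, the formula $\varphi_q$ has a free variable in $Y_p$.

(c) $H_p[Y_p]$ is connected, and every vertex of $\partial_p$ has a neighbour in $Y_p$.

*Proof.* Part (a) is immediate from (T2), as is (b) when $q$ is a leaf. If $q$ is internal, connectivity gives an atom meeting both $E_q$ and $E_p\setminus E_q$. This atom lies in $\varphi_q$, so its variable from $E_p\setminus E_q$ is in $Y_p$.

For (c), a path in $E_p$ that leaves $Y_p$ stays in a single $E_q$ until it returns. It leaves and returns at free variables of $\varphi_q$, which are equal or adjacent in $H_p$. Finally, each vertex of $\partial_p$ is free in some child, so (b) gives it a neighbour in $Y_p$. ∎

## 3. Upper bounds

**Lemma 6.** Fix $k$. Every QCQ with a core of width at most $k$ is equivalent to a QCQ with $k$ variables. Model checking for all such QCQs is in polynomial time.

*Proof.* Let $\psi$ be such a core of $\varphi$, and consider a node $p$ of $\psi^t$. Eliminating a vertex of a graph means deleting it and making its neighbours a clique. The vertices of $Y_p$ can be eliminated from $H_p$ so that each has fewer than $k$ neighbours when eliminated. To see this, root an optimal tree decomposition at a bag containing the clique $\partial_p$ and work from the leaves.

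Rewrite $\exists Y_p\beta_p$ in this order. To eliminate $y$, replace the conjuncts in which $y$ is free by $\exists y$ applied to their conjunction. The free variables of each conjunct always form a clique in the current graph.

Doing this at all nodes gives $\theta\equiv\varphi$ in which every subformula has at most $k$ free variables. Renaming bound variables gives a $k$-variable QCQ.

The algorithm does not compute $\psi$. It runs a consistency test, in the style of [8, 10], on $\varphi$ and the input structure $B$. For each set $S$ of at most $k$ variables, let $T_S$ initially contain the maps $S\to B$ that satisfy all atoms with variables in $S$. Repeatedly delete a map $a\in T_S$ if one of the following holds.

1. Its restriction to some $S'\subset S$ is not in $T_{S'}$.
2. It has no extension in some $T_{S'}$ with $S'\supset S$ and $|S'|\le k$.
3. $|S|<k$, and for some universal $x$ later than all of $S$, some extension of $a$ to $x$ is not in $T_{S\cup\{x\}}$.

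Accept if $T_\emptyset$ remains nonempty. This takes polynomial time.

If $B\models\varphi$, fix a winning strategy for Existential. Restrictions of plays following it are never deleted, so the test accepts.

Conversely, identify the copies in $\theta$ with their originals. By Lemma 4(b) this does not change the meaning of $\theta$, and the ordering property in that lemma holds for $\theta$. By induction on subformulas $\chi$ of $\theta$, every surviving map in $T_{\mathrm{free}(\chi)}$ satisfies $\chi$. Atoms use the initialisation, and $\wedge,\exists,\forall$ use rules 1, 2, 3 respectively. So acceptance implies $B\models\theta$. ∎

## 4. A finite algebra that looks free

We need a finite substitute for the algebra of Skolem terms. Related finite models appear in [5], and the colouring device is modelled on Rosati's finite chase [19]. We give a proof because we need control over constants.

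**Lemma 7.** Let $\Sigma$ be a finite set of function symbols, possibly including nullary ones, and let $m\ge1$. One can compute a number $L$ with the following property. For every finite nonempty set $C$ of new constants, one can compute a finite $(\Sigma\cup C)$-algebra $M$. Each element of $M$ has a *head* in $\Sigma\cup C$ and a set of at most $L$ *visible* constants from $C$, and:

- **(M1)** $f(\bar z)$ has head $f$. The only element with head $c\in C$ is $c$.
- **(M2)** If $f(\bar z)=f(\bar z')$, then $z_i$ and $z_i'$ have the same head for every $i$.
- **(M3)** Each $c\in C$ is visible in $c$, and in $f(\bar z)$ whenever some $z_i=c$.
- **(M4)** For each $W\subseteq M$ with $|W|\le m$, there is a map $\ell$ from $W$ to ground terms over $\Sigma\cup C\cup\{o\}$, where $o$ is a further constant, with two properties. First, $\ell(f(\bar z))=f(\ell(\bar z))$ whenever $f\in\Sigma\cup C$ and $f(\bar z)$ and all $z_i$ lie in $W$. Second, every constant of $C$ occurring in $\ell(z)$ is visible in $z$.

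*Proof.* Put $d=2m$. Colour the ground terms over $\Sigma\cup C$ recursively: a term gets the least natural number that is not the colour of any of its subterms at depths $1,\dots,d$. Only finitely many colours occur.

Write $t\sim_i t'$ if $t$ and $t'$ have the same symbols and colours at all positions of depth at most $i$. The colour of $f(\bar t)$ is determined by the $\sim_{d-1}$-classes of its arguments. Hence $\sim_d$ is a congruence of finite index. Let $M$ be the quotient. It is computed by closing the constants under the operations on truncated coloured terms.

The head of an element is its top symbol. A constant is visible if it occurs at depth at most $d$. We may take $L=a^d$, where $a\ge1$ bounds the arities. Properties (M1)–(M3) are immediate.

For (M4), a *$W$-equation* is a true equation $z=f(\bar z)$ with all its elements in $W$. Start with the partition of $W$ into singletons. Whenever $z=f(\bar z)$ and $z'=f(\bar z')$ are $W$-equations with $z,z'$ in one class and some $z_j,z_j'$ in different classes, merge the latter two classes.

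After $i$ merges, members of a class are $\sim_{d-i}$-equivalent. There are fewer than $m$ merges, so members of a final class are $\sim_m$-equivalent. Thus all $W$-equations with left side in a given final class have the same symbol and the same argument classes. Draw an arc labelled $j$ from the class to its $j$-th argument class.

Suppose a walk with labels $j_1,\dots,j_h$, where $h\le m$, leads from the class of $z$ to the class of $z'$. By induction on $h$, every term representing $z$ has a subterm at position $j_1\cdots j_h$, and this subterm is $\sim_{m-h}$-equivalent to $z'$.

A shortest directed cycle would have length at most $m$. It would therefore give a term with the same colour as one of its subterms at a depth between $1$ and $m$. So there is no cycle.

Define $\ell$ on classes by recursion. A class with no equation gets $o$. Any other class gets its symbol applied to the terms of its argument classes. This respects all $W$-equations. A constant of $C$ in $\ell(z)$ is reached by a path of length less than $m$, so it is visible in $z$. ∎

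## 5. Rigidity

In Sections 5 and 6, $\varphi$ is an irredundant tree sentence with $n$ variables and $n'$ atoms. In particular, its atoms are pairwise distinct.

An *automorphism* of $\varphi$ is a permutation $\pi$ of its variables that preserves quantifier types, sends each atom $R(\bar v)$ to an atom $R(\pi\bar v)$, and satisfies $D(\pi y)=\pi D(y)$. The automorphisms form a group.

These data determine the tree. The map $p\mapsto U(p)$ matches the internal nodes with the nonempty sets $D(y)$, and the root with $\emptyset$. Among these nodes, ancestry is inclusion and $Y_p=\{y:D(y)=U(p)\}$. By Lemma 5(b), the parent $p$ of an atom $\alpha$ satisfies $U(p)=\bigcup_{y}D(y)$, the union being over the existential variables of $\alpha$. The set $X_\alpha$ consists of the universal variables of $\alpha$ outside $U(p)$. Consequently an automorphism acts on the rooted tree, with $X_{\pi p}=\pi X_p$ and $Y_{\pi p}=\pi Y_p$ as sets.

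Let $\Sigma$ contain a symbol $f_y$ for each existential variable $y$, with argument places indexed by $D(y)$. Apply Lemma 7 with $m=n(n'+1)$ and
$$C=\mathrm{var}(\varphi)\times\{0,\dots,Ln\}.$$
The first coordinate of a constant is its *tag*. For $s:U(p)\to M$, let $\hat s$ extend $s$ to $V(p)$ by $\hat s(y)=f_y(s|_{D(y)})$.

A *fresh play* consists of a map $g:\mathrm{var}(\varphi)\to M$ and a linear order $<$ on the variables such that:

- $<$ extends the order of quantification on every root–leaf path;
- for each universal $x$, the value $g(x)$ is a constant of $C$ that is not visible in $g(v)$ for any $v<x$.

By (M3), $g$ is injective on universal variables. There are enough constants that a fresh one with any prescribed tag is always available.

A *witness* for an atom $R(\bar v)$ under $g$ is a pair $(\gamma,s)$, where $\gamma=R(\bar v')$ is an atom of $\varphi$, $s:U(\gamma)\to M$, and $\hat s(\bar v')=g(\bar v)$.

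**Lemma 8 (rigidity).** Let $g$ be a fresh play, and suppose a witness $(\pi\alpha,s_\alpha)$ is given for every atom $\alpha$. Then the map $\alpha\mapsto\pi\alpha$ is induced by an automorphism $\pi$, and $s_\alpha=g\circ\pi^{-1}$ on $U(\pi\alpha)$. In particular, for every existential $y$,
$$g(y)=f_{\pi y}\big(g\circ\pi^{-1}|_{D(\pi y)}\big).\tag{1}$$

*Proof.* **Step 1: $\pi$ permutes the atoms.** Let $\varphi_0$ keep only the atoms of the form $\pi\alpha$. We show that $\varphi_0$ entails $\varphi$. Irredundancy then forces $\pi$ to be onto.

Let $W$ consist of all values of $g$ and of the maps $s_\alpha$. Then $|W|\le m$, so (M4) gives a map $\ell$. Let $A\models\varphi_0$, and interpret the symbols $f_y$ in $A$ by Skolem functions for $\varphi_0$.

The sentence $\varphi$ is equivalent to its prenex form with order $<$. In the game for that form on $A$, let Existential play at $y$ the value of the term $\ell(g(y))$. Here each constant $g(x)$ denotes Universal's move at $x$, and all other constants of $C\cup\{o\}$ denote a fixed element. This is a legal strategy, since by freshness and (M4) the term contains no $g(x)$ with $x>y$.

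At the end of a play, let $e(z)\in A$ be the value of $\ell(z)$ for $z\in W$. The value played at any variable $v$ is $e(g(v))$. By (M4), the tuple played on $\alpha$ is the tuple that the Skolem functions give to $\pi\alpha$ under the assignment $e\circ s_\alpha$. It therefore lies in the required relation. Hence $A\models\varphi$.

**Step 2: existential variables.** Suppose $\pi\alpha$ has an existential variable $y'$ in some position. The variable of $\alpha$ in that position has a value with head $f_{y'}$, so it is existential too. Since $\pi$ permutes the atoms, counting positions over all atoms shows that $\alpha$ and $\pi\alpha$ have exactly the same existential positions.

Define $\pi y$ by letting $f_{\pi y}$ be the head of $g(y)$. Wherever $y$ occurs in $\alpha$, the variable $\pi y$ occurs in $\pi\alpha$. Every variable occurs in an atom, so $\pi$ is onto the existential variables. Hence it permutes them.

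**Step 3: universal variables.** Let $x'$ be universal and bound at $p'$. The value $s_\alpha(x')$ is defined exactly when $\pi\alpha$ lies in $\varphi_{p'}$. We claim that its head does not depend on $\alpha$.

This is trivial if $p'$ is a leaf. Otherwise, suppose that $\pi\alpha$ and $\pi\gamma$ share a variable $y'\in E_{p'}$. By Step 2,
$$f_{y'}(s_\alpha|_{D(y')})=g(\pi^{-1}y')=f_{y'}(s_\gamma|_{D(y')}).$$
Since $x'\in D(y')$, property (M2) shows that $s_\alpha(x')$ and $s_\gamma(x')$ have the same head. Lemma 5(a) now proves the claim.

Some atom $\pi\alpha$ contains $x'$. In the same position $\alpha$ has a universal variable $x$, so $s_\alpha(x')=g(x)\in C$. By the claim and (M1), $s_\gamma(x')=g(x)$ whenever the left side is defined.

As $g$ is injective on universal variables, $x$ is determined by $x'$. Moreover, wherever $x'$ occurs in $\pi\gamma$, the variable $x$ occurs in $\gamma$. The map $x'\mapsto x$ is therefore onto, hence bijective. Put $\pi x=x'$.

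Now $\pi$ is a permutation of the variables that induces the given map on atoms. Also $s_\alpha=g\circ\pi^{-1}$ on $U(\pi\alpha)$, and (1) holds.

**Step 4: dependencies.** Suppose $\pi x\in D(\pi y)$. Let $p$ bind $x$ and let $p'$ bind $\pi x$. Then $p'$ is internal, and $Z=\pi^{-1}E_{p'}$ contains $y$.

Since $\pi$ is an automorphism of the Gaifman graph, (T2) shows that $Z$ is connected and contains a neighbour of $x$. By (1) and (M3), $g(x)$ is visible in $g(z)$ for every $z\in Z$. So all of $Z$ comes after $x$ in the order $<$.

A neighbour of a variable bound in $\varphi_p$ is either bound in $\varphi_p$ or bound at a proper ancestor of $p$. In the second case it comes before $x$. Hence $Z\subseteq E_p$, and so $x\in D(y)$.

We have shown $D(\pi y)\subseteq\pi D(y)$ for all $y$. Summing cardinalities over $y$ gives equality. ∎

## 6. Proof of Theorem 2

By Lemma 4(a), we may assume that $\varphi$ is a tree sentence.

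The structure $B(I)$ will have universe $M\times I$. Lemma 8 leaves Existential the freedom to choose an automorphism after seeing Universal's moves. We remove this advantage by letting the tags of Universal's constants announce the roles of his variables.

### The construction

For each node $p$ and each $s:U(p)\to M$, we define an automorphism $\lambda[p,s]$. At the root it is the identity.

Let $q$ be a child of $p$, let $s:U(q)\to M$, and put $\lambda_0=\lambda[p,s|_{U(p)}]$. Call an automorphism $\mu$ *suitable* for $(q,s)$ if

- $\mu$ agrees with $\lambda_0$ on $V(p)$, and
- for each $x\in X_q$, the value $s(x)$ is a constant with tag $\mu x$.

Let $\lambda[q,s]$ be a suitable automorphism if one exists, and let it be $\lambda_0$ otherwise. In both cases,
$$\lambda[q,s]\text{ agrees with }\lambda[p,s|_{U(p)}]\text{ on }V(p).\tag{2}$$

For each atom $\alpha=R(v_1,\dots,v_j)$, each $s:U(\alpha)\to M$, and each $(a_1,\dots,a_j)\in R^I_{\lambda[\alpha,s](\alpha)}$, put the tuple
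$$\big((\hat s(v_1),a_1),\dots,(\hat s(v_j),a_j)\big)$$
into $R^{B(I)}$. There are no other tuples. The algebra $M$ and the automorphisms $\lambda[p,s]$ depend only on $\varphi$, which gives the time bound.

### If $I\models\varphi^*$, then $B(I)\models\varphi$

Let $h_y$ be Skolem functions for $\varphi^*$ in $I$. For $y\in Y_p$ and universal values $(s,a):D(y)\to M\times I$, let Existential answer
$$\big(f_y(s),\ h_{\lambda y}(a\circ\lambda^{-1})\big),\qquad\text{where }\lambda=\lambda[p,s].$$
This is well defined because $\lambda D(y)=D(\lambda y)$.

Consider an atom $\alpha=R(\bar v)$ and values $(s,a)$ on $U(\alpha)$. By (2), all answers on the path to $\alpha$ can be computed with the single automorphism $\lambda=\lambda[\alpha,s]$.

The first coordinates on $\bar v$ are $\hat s(\bar v)$. The second coordinates are the values of $\lambda\bar v$ under the assignment $a\circ\lambda^{-1}$ and the functions $h_y$. They form a tuple of $R^I_{\lambda\alpha}$. So $\alpha$ holds in $B(I)$.

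### If $B(I)\models\varphi$, then $I\models\varphi^*$

Fix Skolem functions for $\varphi$ in $B(I)$. A *position at $p$* is an assignment $(g,a):V(p)\to M\times I$ that follows these functions and in which $g$ satisfies the freshness condition along the path to $p$.

Any position extends to an assignment of all variables that follows the Skolem functions and whose first coordinate is a fresh play. To obtain one, order $V(p)$ first and continue with fresh constants. All atoms then hold in $B(I)$.

For each atom, choose a pair $(\gamma,s)$ that put its tuple into $B(I)$. These pairs are witnesses, so Lemma 8 gives an automorphism $\pi$. Put
$$\rho=\lambda\big[\pi p,\ g\circ\pi^{-1}|_{U(\pi p)}\big]\circ\pi .$$
Call any pair $(\pi,\rho)$ obtained in this way a *reading* of the position. If $p$ is an atom $R(\bar v)$, the choice of witnesses gives $a(\bar v)\in R^I_{\rho p}$. That is,
$$\text{at a leaf }p,\quad a\circ\rho^{-1}\text{ satisfies }\beta^*_{\rho p}\text{ in }I.\tag{3}$$

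**Claim.** Let $(\pi,\rho)$ be a reading of a position at $p$. Extend the position to a child $q$ so that $g(x)$ has tag $\rho x$ for each $x\in X_q$. Let $(\pi',\rho')$ be any reading of the extension. Then $\rho'=\rho$ on $V(p)\cup X_q$, and $\rho'q=\rho q$.

*Proof.* We first show that $\pi'=\pi$ on $V(p)$. For existential variables this follows by comparing heads in (1). If $U(p)\neq\emptyset$, pick $y\in Y_p$ and compare the arguments in the two instances of (1). They are the distinct constants $g(x)$ with $x\in U(p)$. So (M2) gives $\pi'x=\pi x$ for these variables. In particular, $\pi'p=\pi p$.

Let $\lambda=\rho\pi^{-1}$ and $s'=g\circ\pi'^{-1}|_{U(\pi'q)}$. Then $\lambda=\lambda[\pi p,s'|_{U(\pi p)}]$.

The automorphism $\mu=\rho\pi'^{-1}$ agrees with $\lambda$ on $V(\pi p)$. For $x\in X_q$, the constant $s'(\pi'x)=g(x)$ has tag $\rho x=\mu(\pi'x)$. Thus $\mu$ is suitable for $(\pi'q,s')$.

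It follows that $\lambda[\pi'q,s']$ is suitable too, and so agrees with $\mu$ on $V(\pi p)\cup X_{\pi'q}$. Composing with $\pi'$ gives $\rho'=\rho$ on $V(p)\cup X_q$.

An internal node is determined by its $X$-list, and a leaf by its atom. Hence $\rho'q=\rho q$. ∎

Suppose $I\not\models\varphi^*$. Call a position at $p$, together with a reading, *bad* if $a\circ\rho^{-1}$ falsifies $\beta^*_{\rho p}$ in $I$. The position at the root is bad under any reading.

Take a bad position at a non-leaf $p$. Some child of $\rho p$ is false; write it as $\rho q$, where $q$ is a child of $p$. Choose $b:X_{\rho q}\to I$ that falsifies $\exists Y_{\rho q}\beta^*_{\rho q}$.

Extend the position to $q$ by giving each $x\in X_q$ a fresh constant with tag $\rho x$, paired with $b(\rho x)$. By the Claim, the extension is bad under any reading, whatever the Skolem functions answer on $Y_q$.

Repeating this reaches a bad position at a leaf, contradicting (3). This proves Theorem 2. ∎

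## 7. Proof of Theorem 1

We use two gadgets for a self-join-free tree sentence $\varphi^*$ over a universe $N$. Both pass a message through a connected set of existential variables, a device familiar from the graph-based classifications [9, 11].

**Box gadget.** Let $q$ be internal and let $Z\subseteq N$ be a set of *messages*. Give each $z\in Z$ a *box* $\prod_{u\in\partial_q}S_{z,u}$, where $S_{z,u}\subseteq N$. Interpret each atom of $\varphi_q^*$ by this condition:

> All its variables from $E_q$ have one common value $z\in Z$, and each of its variables $u\in\partial_q$ has a value in $S_{z,u}$.

Then $\exists Y_q\beta_q^*$ defines the union of the boxes. Indeed, on the box of $z$, Existential wins by always playing $z$. Conversely, in any winning play all atoms use the same message, by Lemma 5(a), and each $u\in\partial_q$ occurs in one of these atoms.

**Selector gadget.** Let $q$ be a non-root node. Suppose we have unary conditions on $\mathrm{free}(\varphi_q)$, and binary conditions on a set $P$ of pairs from $\mathrm{free}(\varphi_q)$. Write each binary condition as a union of rectangles. Suppose $N$ contains a name for each $e\in P$, a separate message for each rectangle of each $e$, and a further message $*$. Then $\varphi_q^*$ can be made to define the conjunction of all the conditions.

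If $q$ is a leaf, impose them directly on its atom. Otherwise fix $x\in X_q$ and use the box gadget as follows.

- Every box includes the unary conditions.
- The box for a rectangle of $e$ also requires that $x$ is the name of $e$ and that the values of $e$ lie in the rectangle.
- The box for $*$ also requires that $x$ names no member of $P$.

Quantifying $x$ universally gives the conjunction.

*Proof of Theorem 1.* The tractable case is Lemma 6. Suppose the widths are unbounded. Let $\Psi$ be the recursively enumerable set of tree forms of cores of members of $\Phi$.

By Theorem 2, it suffices to prove hardness for $\{\varphi^*:\varphi\in\Psi\}$. In each reduction below, a suitable sentence and an equivalent member of $\Phi$ are found by enumeration. Atoms that are not mentioned get the full relation. Bounded arity makes all the structures polynomial in size for a fixed sentence, with a uniform exponent.

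*Case 1: the sets $\partial_p$ of internal nodes contain unboundedly many universal variables.* Given a graph $G$ and a number $k$, choose an internal $p$ with distinct universal variables $x_1,\dots,x_k\in\partial_p$. Use the box gadget at $p$ with $N=Z=V(G)$. The box of $z$ says that no $x_i$ is equal or adjacent to $z$.

Then $\varphi^*$ holds exactly when $G$ has no dominating set of size at most $k$. This gives co-W[2]-hardness.

*Case 2: these sets contain unboundedly many existential variables.* Given $G$ and $k$, choose an internal $p$ with distinct existential variables $y_1,\dots,y_k\in\partial_p$. They are free in $\varphi_p$. Use the selector gadget at $p$ to say that they are pairwise adjacent in $G$, with singletons as rectangles.

Then $\varphi^*$ holds exactly when $G$ has a $k$-clique. This gives W[1]-hardness.

*Case 3: neither holds.* Then $|\partial_p|$ is bounded over all nodes, since at leaves it is bounded by the arity. As
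$$\mathrm{tw}(H_p)\le|\partial_p|+\mathrm{tw}(H_p[Y_p]),$$
the graphs $H_p[Y_p]$ form a recursively enumerable class $\mathcal G$ of unbounded tree-width.

For every such class, binary constraint satisfaction with constraint graph in $\mathcal G$, parameterised by the graph, is W[1]-hard [16, 17].

Take an instance with constraint graph $H_p[Y_p]$. Each edge lies within $\mathrm{free}(\varphi_q)$ for some child $q$ of $p$. Use the selector gadget at each child to impose the constraints within its free variables. Then $\varphi^*$ holds exactly when the instance is satisfiable. ∎

## 8. Proof of Theorem 3

Lemma 6 gives (1)⇒(2), and (2)⇒(3) is trivial. For (3)⇒(1), let $\varphi$ be an irredundant tree sentence of width $k+1$, where $k\ge1$. It suffices to show that $\varphi$ is not expressible in $C^k_{\infty\omega}$ on finite structures.

We use Hella's bijective $k$-pebble game [18]. In each round Spoiler lifts a pair of pebbles, Duplicator chooses a bijection between the two structures, and Spoiler places the pair on an element and its image. If Duplicator can forever keep the pebbled map a partial isomorphism, then the structures agree on $C^k_{\infty\omega}$.

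A winning strategy for Duplicator on $I_0,I_1$ gives one on $B(I_0),B(I_1)$, by using the identity on $M$. This works because, for fixed $M$-coordinates, each relation of $B(I)$ is a fixed union of relations of $I$.

By Theorem 2, it therefore suffices to find finite structures $I_0\models\varphi^*$ and $I_1\not\models\varphi^*$ on which Duplicator wins. Choose $p$ with $\mathrm{tw}(H_p)=k$. All atoms outside $\varphi_p$ get the full relation.

### When $p$ is a leaf

Its atom has $k+1$ distinct variables. Use a universe of size $k+1$. In $I_0$, allow those assignments in which each existential variable of the atom differs from all earlier variables of the atom. In $I_1$, allow only the non-injective ones among these.

Existential wins on $I_0$, and Universal wins on $I_1$, by always choosing an unused value. The two structures agree on all sets of at most $k$ elements. So Duplicator wins with the identity.

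### When $p$ is not a leaf

We adapt the parity construction of [6]; see also [2, 4].

If $p$ is internal, let $H=H_p$, which is connected by Lemma 5(c). If $p$ is the root, let $H$ be a component of $H_p$ of tree-width $k$. We build a structure $J$ with the following elements:

- *vertex tokens* $(v,b)$, where $v\in V(H)$ and $b$ assigns a bit to each edge at $v$;
- *bit tokens* $(e,i,j)$, where $e\in E(H)$ and $i,j\in\{0,1\}$;
- a name for each vertex and edge of $H$, and the element $*$.

Under an assignment, $v$ *fits* if its value has the form $(v,b)$. An edge *agrees* if both ends fit and give it the same bit. It *clashes* if both ends fit and give it different bits.

**First interpretation.** At each child $q$ of $p$, use the selector gadget to say that all vertices of $H$ in $\mathrm{free}(\varphi_q)$ fit and all edges between them agree. The rectangle "both ends give $e$ the bit $i$" has message $(e,i,0)$. Then $\beta_p^*$ says:

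- **(A)** Every vertex of $H$ fits, and every edge of $H$ within some $\mathrm{free}(\varphi_q)$ agrees.

This covers all edges of $H$ that meet $Y_p$. If $p$ is the root, this interpretation defines $J$.

**Second interpretation.** Let $p$ be internal. Order $\partial_p$ by quantification, and let $x^\dagger\in X_p$ be its last variable. A *challenge* is the name of an edge within $\partial_p$ whose later end is existential. Use the box gadget at $p$ to express the disjunction of these conditions:

- **(B1)** Some universal $v\in\partial_p$ does not fit and, if $v=x^\dagger$, its value is not a challenge.
- **(B2)** Some edge $e$ within $\partial_p$ whose later end is universal clashes.
- **(B3)** The value of $x^\dagger$ is a challenge $e$, and $e$ agrees.

For (B1), the message is the name of $v$. For (B2) and (B3), it is $(e,i,1)$, where $i$ is the bit at the earlier end. These two conditions concern disjoint sets of edges, so each message has one box.

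For internal $p$, let each relation of $J$ be the union of its two interpretations. The two interpretations allow disjoint sets of values for the variables of $E_p$. By Lemma 5(a), a winning play uses the same interpretation on all atoms of $\varphi_p$, and the values on $Y_p$ determine which one. Hence:

> $\exists Y_p\beta_p^*$ holds exactly when one of (B1)–(B3) holds, or the assignment extends to $Y_p$ so that (A) holds.

**The two structures.** Fix $t_0\in V(H)$. Let $I_0$ be the induced substructure of $J$ obtained by discarding the vertex tokens with odd bit sum. Define $I_1$ in the same way, except that at $t_0$ we discard the tokens with even sum instead. Both contain all names and messages, so the analysis above applies in both.

**$I_0\models\varphi^*$.** If $p$ is the root, use all-zero tokens. Otherwise, Existential plays a fitting token at each of her variables in $\partial_p$, agreeing with all earlier fitting variables. The edge to $x^\dagger$ lets her correct the parity.

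Suppose (B1) and (B2) fail. If $x^\dagger$ is a challenge, then (B3) holds. If not, all of $\partial_p$ fits and all edges within it agree. The bits on the edges from $\partial_p$ to $Y_p$ then have even sum.

Since $H[Y_p]$ is connected, we can choose bits on its edges that make every vertex sum even, by working from the leaves of a spanning tree. This gives (A).

**$I_1\not\models\varphi^*$.** No assignment in $I_1$ makes every edge of $H$ agree, since the total of all vertex sums would be both odd and even. This settles the case of the root.

For internal $p$, Universal plays a fitting token at each of his variables in $\partial_p$, agreeing with all earlier fitting variables. An edge into $Y_p$ lets him correct the parity. There is one exception. If an edge within $\partial_p$ already clashes when he reaches $x^\dagger$, he plays its name. This is a challenge, because the later end of that edge must be existential.

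Conditions (B1)–(B3) then all fail. If he challenged, (A) fails because $x^\dagger$ does not fit. If he did not, (A) would make every edge of $H$ agree, which is impossible.

**Duplicator wins.** For $F\subseteq E(H)$, let $\tau_F$ flip the bits of the edges in $F$. It acts on vertex tokens and on the coordinate $i$ of bit tokens, and it fixes all other elements. It preserves fitting, agreeing and clashing, and it permutes messages together with their boxes. So $\tau_F$ is an automorphism of $J$.

Give each element an *anchor* in $V(H)$. A token $(v,b)$ is anchored at $v$, a token $(e,i,j)$ at a fixed end of $e$, and every other element at $t_0$. Flips preserve anchors. An element is affected only by flips of edges at its anchor.

Since $\mathrm{tw}(H)\ge k$, the theorem of Seymour and Thomas [20] provides a *haven*. It assigns to each set $S$ of at most $k$ vertices a component $\eta(S)$ of $H-S$, such that $S\subseteq S'$ implies $\eta(S')\subseteq\eta(S)$.

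Let $S$ be the set of anchors of the pebbled elements. Duplicator maintains a vertex $t\in\eta(S)$ and an edge set $F$ such that:

- the vertices of odd degree in $F$ are those of $\{t\}\triangle\{t_0\}$;
- every pebbled pair has the form $(a,\tau_F(a))$.

The second condition makes the pebbled map a partial isomorphism. Initially $t=t_0$ and $F=\emptyset$.

After Spoiler lifts a pair, let $S'$ be the set of remaining anchors. For each vertex $v$, choose $t_v\in\eta(S'\cup\{v\})$ and a path $P_v$ from $t$ to $t_v$ within $\eta(S')$. Put $F_v=F\triangle E(P_v)$. Duplicator maps each element anchored at $v$ by $\tau_{F_v}$.

Since $t_v\ne v$, the degree of $v$ in $F_v$ is odd exactly when $v=t_0$. So this map is a bijection from $I_0$ to $I_1$.

If Spoiler picks an element anchored at $v$, Duplicator continues with $t_v$ and $F_v$. The path $P_v$ avoids $S'$, so the other pebbled pairs still have the required form. This proves Theorem 3. ∎

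## 9. Extensions

The dichotomy of Theorem 1 carries over to three neighbouring settings.

**Equality.** Drop atoms $v=v$. Consider an atom $u=v$ with $v$ quantified later than $u$. If $v$ is existential, substitute $u$ for it. If $v$ is universal, the sentence fails on all structures with at least two elements and is trivial to evaluate. Theorem 1 applies to the equality-free sentences that remain.

**Many sorts.** For nonempty sorts and bounded arity, forgetting the sorts preserves model checking up to polynomial-time reductions. In one direction, interpret every sort by the same set. In the other, choose one set with surjections onto all sorts and pull the relations back. So Theorem 1 covers all many-sorted classes, including the block-sorted classes of [13].

**Quantified disjunctive queries.** Negating the sentence and complementing the relations turns these into QCQs. The same dichotomy follows, with the hardness classes complemented.

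Theorems 2 and 3 hold for all arities. The classification of classes of unbounded arity is not settled here, but Theorem 2 reduces its parameterised version to the self-join-free case.
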